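\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumptions}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\gb}{\overline{g}}
\newcommand{\Db}{\overline{\nabla}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ricb}{\overline{\operatorname{Ric}}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\cA}{\mathcal{A}}
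\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Conformal flows and isoperimetry]{Conformally Induced Mean Curvature Flow and Isoperimetry without Starshapedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the volume preserving flow of Guan--Li type induced by a conformal Killing field, and the isoperimetric problem attached to it. Flynn and Reznikov proved convergence for a dilation-type field perturbed by a Killing field, under integrability and Ricci curvature hypotheses, by switching the perturbation off in finite time. We prove exponential convergence to a leaf without these hypotheses and without modifying the flow.
We then decide whether the isoperimetric inequality needs starshapedness. For closed conformal fields it does not. In a warped product $dr^2+\phi^2h$ with $\phi'\ge0$, $\Ric_h\ge(n-1)Kh$ and $(\phi')^2-\phi\phi''\le K$, the slices are isoperimetric among all sets of finite perimeter enclosing a slice. In particular, in a rotationally symmetric manifold with $\phi'\geq0$, the centered balls are all isoperimetric if and only if they are all stable. For fields that are not closed, we show that without starshapedness the inequality can fail by an arbitrary factor.
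\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a manifold foliated by closed hypersurfaces of constant mean curvature, the leaves are the natural candidates for least area with given enclosed volume. One can try to confirm this by deforming a competitor into a leaf while keeping its volume and lowering its area. Conformal Killing fields supply such deformations, but only for competitors that are starshaped with respect to the field. This paper addresses two questions: which hypotheses the deformation needs, and whether the resulting inequality survives when starshapedness is dropped.

Throughout, $(U^{n+1},\gb)$ is a smooth Riemannian manifold and $n\ge2$. Let $X$ be a conformal Killing field, so that $\mathcal L_X\gb=2\varphi\gb$. For a hypersurface $\Sigma$ with unit normal $\nu$, write $|\Sigma|$ for its area, $H$ for its mean curvature and $u=\gen{X,\nu}$ for its support function. We call $\Sigma$ \emph{strictly starshaped} relative to $X$ if $u>0$. The flow in question is
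\begin{equation}\label{eq:flow}
  \frac{\p F}{\p t}=(n\varphi-uH)\nu .
\end{equation}
Guan and Li \cite{GL} introduced it in space forms. Guan, Li and Wang \cite{GLW} treated warped products
\begin{equation}\label{eq:warped}
  U=I\times B,\qquad \gb=dr^2+\phi(r)^2h,
\end{equation}
where $I$ is an interval, $(B^n,h)$ is closed and connected, and $X$ is the closed conformal field $\phi\,\p_r$.

\begin{theoremalph}[Guan--Li--Wang]\label{thm:GLW}
Suppose that $\Ric_h\ge(n-1)Kh$ and $0\le(\phi')^2-\phi\phi''\le K$ for some $K>0$. Then \eqref{eq:flow} carries every smooth graph over $B$ to the slice enclosing the same volume, and the area of the graph is at least that of the slice.
\end{theoremalph}

Jiayu Li and Pan \cite{LP} allowed fields that are not closed.

\begin{theoremalph}[Li--Pan]\label{thm:LP}
Let $X$ be a complete conformal Killing field with $\varphi>0$ and $\varphi^2-X(\varphi)>0$. Away from its zeros, suppose that $X$ is a direction of least Ricci curvature and is orthogonal to a foliation by closed hypersurfaces of constant mean curvature that are level sets of $|X|/\varphi$. Then \eqref{eq:flow} carries every closed embedded strictly starshaped hypersurface to a totally umbilical one, preserving volume and not increasing area.
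\end{theoremalph}

Flynn and Reznikov \cite{FR} enlarged the class of initial data by adding a component tangent to the leaves. Write $X=X^\perp+X^\top$ for the splitting into normal and tangential parts.

\begin{theoremalph}[Flynn--Reznikov]\label{thm:FR}
Suppose that
\begin{enumerate}[\rm(a)]
\item $X^\perp$ is nowhere zero and satisfies the hypotheses of Theorem \ref{thm:LP}, except possibly completeness;
\item $X^\top$ is a Killing field, and $\varphi^2-X(\varphi)>0$;
\item where $X^\top\ne0$, the distribution orthogonal to $X^\top$ is integrable;
\item where $X^\top\ne0$, it is also a direction of least Ricci curvature.
\end{enumerate}
Let $\Sigma_0$ be closed, embedded and strictly starshaped relative to $X$. Replace $X$ in \eqref{eq:flow} by $X^\perp+\Xi(t/T_0)X^\top$, where $\Xi$ decreases from $1$ to $0$ on $[0,1]$ and vanishes afterwards, and $T_0=T_0(\Sigma_0)$ is large. Then the modified flow converges to a leaf, whose area is at most $|\Sigma_0|$.
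\end{theoremalph}

The cutoff is used because, for the unmodified flow, the bound on $H$ obtained in \cite{FR} grows linearly in time. The obstacle to a uniform bound is described at the end of \cite[Section 3]{FR}. We obtain such a bound under the following hypotheses.

\begin{assumption}\label{ass}
$U=I\times B$, where $I$ is an open interval and $B^n$ is closed and connected. The leaves are the level sets of the projection $s:U\to I$. The metric $\gb$ is arbitrary, and
\begin{enumerate}[\rm(i)]
\item $X$ is a conformal Killing field with $X(s)>0$;
\item $\varphi>0$ and $\varphi^2-X(\varphi)>0$;
\item on each leaf, the tangential part $X^\top$ is divergence free.
\end{enumerate}
\end{assumption}

Condition (iii) says exactly that the leaves are stationary under \eqref{eq:flow}. Hypotheses (a) and (b) imply Assumptions \ref{ass} on each component of $U$, with $s=|X^\perp|^2/\varphi^2$.

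\begin{theorem}\label{thm:flow}
Suppose Assumptions \ref{ass} hold, and let $\Sigma_0\subset U$ be a closed connected embedded hypersurface, strictly starshaped relative to $X$. Then \eqref{eq:flow} has a smooth, embedded, strictly starshaped solution for all $t\ge0$. It converges exponentially fast in every $C^k$ norm to the leaf $\Sigma_\infty$ enclosing the same volume as $\Sigma_0$.
\end{theorem}

\begin{corollary}\label{cor:star}
If in addition $X$ is a direction of least Ricci curvature, then area does not increase along the flow, and $|\Sigma_\infty|\le|\Sigma_0|$.
\end{corollary}

Thus convergence needs no cutoff, no integrability and no curvature hypothesis, and $X^\top$ need not be Killing. For example, Theorem \ref{thm:flow} applies to $X(x)=x+Jx$ on $\R^{n+1}\setminus\{0\}$ for every skew matrix $J$, whereas (c) forces $J$ to have rank at most two. It also applies to rotations of Schwarzschild space outside the photon sphere, for which (d) fails.

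We turn to the second question. Li and Pan conjectured that the leaves of a complete foliation by closed umbilical hypersurfaces of constant mean curvature solve the isoperimetric problem \cite[Section 1]{LP}. A stability hypothesis is necessary for this \cite{LW}, and the least Ricci curvature condition is the one used in all three theorems above. Under that condition, the answer depends on whether $X$ is closed.

In \eqref{eq:warped}, write $S(r)=\{r\}\times B$. A set $\Omega\subset U$ is \emph{admissible} if it has finite perimeter $P(\Omega)$ and, up to null sets,
\[
  \{r<r_-\}\subset\Omega\subset\{r<r_+\}\qquad\text{for some }r_\pm\in I .
\]
Every closed embedded hypersurface separating the two ends of $U$ bounds such a set.

\begin{theorem}\label{thm:iso}
Suppose that the warped product \eqref{eq:warped} satisfies, for some $K\in\R$,
\begin{equation}\label{eq:hyp}
  \phi'\ge0,\qquad \Ric_h\ge(n-1)Kh,\qquad(\phi')^2-\phi\phi''\le K .
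\end{equation}
Let $\Omega$ be admissible, and choose $r_1$ so that $\Omega\setminus\{r<r_1\}$ and $\{r<r_1\}\setminus\Omega$ have equal volume. Then
\[
  P(\Omega)\ge|S(r_1)| .
\]
If $\phi'>0$, equality holds exactly in the following cases, up to null sets:
\begin{enumerate}[\rm(1)]
\item $\Omega=\{r<r_1\}$;
\item for the smallest possible interval $[r_-,r_+]$, there is an isometry of $[r_-,r_+]\times B$ onto an annulus in a simply connected space form that takes the slices to concentric spheres and $\p\Omega$ to a geodesic sphere.
\end{enumerate}
\end{theorem}

The last two conditions in \eqref{eq:hyp} hold for some $K$ exactly when $\p_r$ is a direction of least Ricci curvature. For nondecreasing $\phi$, Theorem \ref{thm:iso} removes both starshapedness and the lower bound on $(\phi')^2-\phi\phi''$ from the inequality in Theorem \ref{thm:GLW}. The condition $\phi'\ge0$ cannot be omitted (Remark \ref{rem:monotone}). Case (2) occurs for off-center Euclidean spheres, so it must also be allowed for in the equality statement of \cite[Theorem 1.3]{FR}.

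\begin{corollary}\label{cor:pole}
Let $dr^2+\phi(r)^2g_{\mathbb S^n}$ be a smooth rotationally symmetric metric on an open ball or on $\R^{n+1}$, with $\phi'\ge0$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item Every centered ball has least perimeter among relatively compact sets of its volume.
\item Every centered sphere is stable under volume preserving variations.
\item $(\phi')^2-\phi\phi''\le1$; that is, the radial sectional curvature is nowhere larger than the tangential one.
\end{enumerate}
\end{corollary}

The necessity of (3) is known \cite{GLW,LW,Ban}; the new part is its sufficiency. The corollary is a Riemannian counterpart of the log-convex density theorem of Chambers \cite{Ch}.

For fields that are not closed, starshapedness cannot be removed.

\begin{theorem}\label{thm:example}
For every $n\ge2$ and $\gamma>0$ there are a complete metric on $\R\times\mathbb S^n$ and a conformal Killing field $X$ that satisfy all the hypotheses of Theorems \ref{thm:LP} and \ref{thm:FR}, together with a smooth embedded sphere $\Sigma$ separating the two ends, such that
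\[
  |\Sigma|<\gamma\,|S|,
\]
where $S$ is the leaf enclosing the same volume as $\Sigma$.
\end{theorem}

Several special cases of Theorem \ref{thm:iso} are known. Bray and Morgan \cite{BM}, extending Bray's work on Schwarzschild space, compare with a model under additional curvature conditions. Brendle's classification of hypersurfaces of constant mean curvature \cite{Br} requires a third order inequality for $\phi$ and a horizon or pole. The case $(\phi')^2-\phi\phi''\le0$ is covered by Howe \cite{Ho} and Kwong \cite{Kw}. Concerning flows, V\'etois \cite{Ve} studies \eqref{eq:flow} without the lower bound on $(\phi')^2-\phi\phi''$ and finds blow-up when $n=1$. Junfang Li \cite{Li} treats inverse curvature flows of Euclidean hypersurfaces that are starshaped relative to $x+Jx$.

Our estimate for $H$ follows the maximum principle scheme of \cite{GLW,LP,FR}, with a new test function that depends on the normal. The proof of Theorem \ref{thm:iso} uses no flow. It begins with the standard reduction to one variable by symmetrization (see \cite{MHH}), and it borrows from \cite{BM} the idea of matching a model along the candidate slice. The new step is a monotonicity formula for spherical caps in a space form that changes from slice to slice. This is a verification argument in the sense of optimal control, a point of view used for Bobkov's inequality in \cite{BI}.

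Section \ref{sec:prelim} collects identities for conformal fields, and Section \ref{sec:evol} derives the evolution equations and the uniform bounds. Theorem \ref{thm:flow} is proved in Section \ref{sec:flow} and Theorem \ref{thm:iso} in Section \ref{sec:iso}. Section \ref{sec:example} constructs the example. The computation behind the monotonicity formula is in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Assumptions \ref{ass} are in force through Section \ref{sec:flow}. Ambient objects carry a bar. On a hypersurface $\Sigma$ with induced metric $g$, let $A=\Db\nu$ be the shape operator and $\Ao=A-\frac Hn g$. A prime on a vector field denotes its projection to $T\Sigma$. We put $\Phi=n\varphi-uH$. The following identities are standard, and we include the proofs to show that only conformality is used.

\begin{proposition}\label{prop:id}
On any two-sided hypersurface, $\Div X'=\Phi$ and
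\begin{equation}\label{eq:jacobi}
 \Delta u=\gen{X,\nabla H}-\big(|A|^2+\Ricb(\nu,\nu)\big)u+\varphi H-n\nu(\varphi).
\end{equation}
If $\Sigma$ is closed, then
\begin{equation}\label{eq:mink}
 \int_\Sigma\Phi=0,\qquad
 \int_\Sigma H\Phi=\frac n{n-1}\int_\Sigma\big(\Ricb(\nu,X')-u|\Ao|^2\big).
\end{equation}
\end{proposition}

\begin{proof}
The symmetric part of $\nabla X'$ is $\varphi g-uA$, so $\Div X'=\Phi$.

Moving $\Sigma$ by the flow of $X$ changes $H$ at the rate
$-\Delta u-(|A|^2+\Ricb(\nu,\nu))u+\gen{X,\nabla H}$.
Equivalently, we may fix $\Sigma$ and vary the metric in the direction $2\varphi\gb$, which changes $H$ at the rate $-\varphi H+n\nu(\varphi)$. This proves \eqref{eq:jacobi}.

The Codazzi equation gives
\[
 \Div(\Ao X')=\tfrac{n-1}n\gen{\nabla H,X'}+\Ricb(\nu,X')-u|\Ao|^2 .
\]
Integrate, and use $\int H\Phi=-\int\gen{\nabla H,X'}$.
\end{proof}

The flow of $X/X(s)$ takes leaves to leaves. We may therefore choose the product structure on $U$ so that $X$ is a positive multiple of $\p_s$. A closed connected embedded hypersurface transverse to $X$ is then a finite covering of $B$. Its top sheet is open and closed, so the hypersurface is a graph $s=\rho(x)$. On such a graph,
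\begin{equation}\label{eq:ugraph}
 u=\frac{X(s)}{|\Db(s-\rho)|}.
\end{equation}
Up to tangential diffeomorphisms, \eqref{eq:flow} is the quasilinear equation $\p_t\rho=|\Db(s-\rho)|\,\Phi$, whose principal coefficients are $ug^{ij}$. By (iii) and Proposition \ref{prop:id}, constants are solutions. Hence the lower order term vanishes when $D\rho=0$, where $D$ is the connection of a fixed metric on $B$. The equation thus has the form
\begin{equation}\label{eq:graph}
 \p_t\rho=a^{ij}(x,\rho,D\rho)D_{ij}\rho+b^i(x,\rho,D\rho)D_i\rho ,
\end{equation}
with smooth coefficients and $(a^{ij})>0$.

Equation \eqref{eq:graph} has a smooth solution on a maximal interval $[0,T)$. By the maximum principle, $\max\rho$ does not increase and $\min\rho$ does not decrease. So the flow stays in a fixed compact subset of $U$. Below, the positive constants $c,C$ and those implicit in $O(\cdot)$ depend only on $\Sigma_0$ and the ambient data on this compact set, and not on $T$.

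\section{Evolution Equations}\label{sec:evol}

Set $Y=\Db s$ and $\zeta=\gen{Y,\nu}$, and define
\[
 \LL=\p_t-u\Delta-\gen{2\nabla u+HX',\nabla\,\cdot\,}.
\]

\begin{proposition}\label{prop:evol}
Along \eqref{eq:flow},
\begin{align}
 (\p_t-u\Delta)u&=H\gen{X,\nabla u}+n\big(\varphi^2-X(\varphi)\big)-2\varphi Hu\notag\\
 &\qquad+2nu\,\nu(\varphi)+\big(|A|^2+\Ricb(\nu,\nu)\big)u^2,\label{eq:u}\\
 \LL H&=-n\varphi|\Ao|^2+O(1),\label{eq:H}\\
 \LL s&=-2\gen{AX',Y'}-H\gen{X',Y'}+O(1),\label{eq:s}\\
 \LL\zeta&=u\zeta|A|^2-2\gen{AX',AY'}+O(1+|A|).\label{eq:zeta}
\end{align}
\end{proposition}

\begin{proof}
We use the variation formulas $\Db_t\nu=-\nabla\Phi$ and $\p_tH=-\Delta\Phi-(|A|^2+\Ricb(\nu,\nu))\Phi$. The first gives
\[
 \p_tu=\varphi\Phi-nX(\varphi)+nu\,\nu(\varphi)+H\gen{X,\nabla u}+u\gen{X,\nabla H},
\]
and \eqref{eq:u} follows from \eqref{eq:jacobi}. In the second, insert \eqref{eq:jacobi} and $\Delta\varphi=\Tr_\Sigma\Db^2\varphi-H\nu(\varphi)$. The result is
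\[
 \LL H=\varphi(H^2-n|A|^2)-n\Tr_\Sigma\Db^2\varphi-n\varphi\,\Ricb(\nu,\nu),
\]
which gives \eqref{eq:H}.

Since $\p_ts=\Phi\zeta$ and $\Delta s=\Tr_\Sigma\Db^2s-H\zeta$, we have $(\p_t-u\Delta)s=O(1)$. Together with $\nabla u=AX'+O(1)$, this gives \eqref{eq:s}.

Finally, $\nabla_i\zeta=\gen{AY',e_i}+\Db^2s(e_i,\nu)$. Differentiating again and using the Codazzi equation, we get
\[
 \Delta\zeta=\gen{Y,\nabla H}-|A|^2\zeta+O(1+|A|).
\]
Also $\p_t\zeta=u\gen{Y,\nabla H}+H\gen{AX',Y'}+O(1+|A|)$. In $\LL\zeta$ the terms containing $\nabla H$ cancel, and $H\gen{AX',Y'}$ cancels the leading part of $-H\gen{X',\nabla\zeta}$. What remains is \eqref{eq:zeta}.
\end{proof}

When $X^\top\neq0$, the factor $\gen{X',Y'}$ in \eqref{eq:s} has no sign. The function $\zeta$ corrects for this. Substitute $A=\Ao+\frac Hng$ into \eqref{eq:s} and \eqref{eq:zeta}. The coefficient of $H^2$ in $H\LL s-n\LL\zeta$ is
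\[
 -\Big(\frac2n+1\Big)\gen{X',Y'}-u\zeta+\frac2n\gen{X',Y'}=-\gen{X,Y}=-X(s).
\]
Therefore
\begin{equation}\label{eq:key}
 H\LL s-n\LL\zeta=-X(s)H^2+O\big(|\Ao|^2+|\Ao||H|\big)+O(1+|A|).
\end{equation}

\begin{corollary}\label{cor:bounds}
On $[0,T)$ we have $H\le C$ and $u\ge c$.
\end{corollary}

\begin{proof}
For $\delta\in(0,1)$, let $Q=H-n\delta\zeta$. Fix $T'<T$, and suppose that the maximum of $e^{\delta s}Q$ over $0\le t\le T'$ is attained at a positive time. At that point $\nabla Q=-\delta Q\nabla s$, and
\[
 0\le e^{-\delta s}\LL(e^{\delta s}Q)=\LL Q+\delta Q\LL s+\delta^2uQ|\nabla s|^2 .
\]
The right side equals $\LL H+\delta(H\LL s-n\LL\zeta)+O(1+|A|)$. Both $\varphi$ and $X(s)$ have positive lower bounds, so \eqref{eq:H} and \eqref{eq:key} give
\[
 0\le-c|\Ao|^2-c\delta H^2+C\delta\big(|\Ao|^2+|\Ao||H|\big)+C(1+|A|),
\]
with constants independent of $\delta$. Fix $\delta$ small. By Young's inequality,
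\[
 \tfrac c2|\Ao|^2+\tfrac c2\delta H^2\le C(1+|A|).
\]
Hence $|A|$ is bounded at the maximum point. Since $s$ and $\zeta$ are bounded, it follows that $H\le C$ everywhere.

At a spatial minimum of $u$, equation \eqref{eq:u} and condition (ii) now give $\p_tu\ge c-Cu$. Thus $u\ge\min\{\min_{\Sigma_0}u,\;c/C\}$.
\end{proof}

\section{Proof of Theorem \ref{thm:flow}}\label{sec:flow}

By \eqref{eq:ugraph} and Corollary \ref{cor:bounds}, both $\rho$ and $D\rho$ are bounded independently of time. So \eqref{eq:graph} is uniformly parabolic. The interior H\"older estimate for the gradient \cite[Chapter VI, Theorem 1.1]{LSU} and the Schauder estimates \cite[Chapter IV, Theorem 10.1]{LSU} then bound all derivatives of $\rho$ uniformly in time. Therefore $T=\infty$.

Now regard \eqref{eq:graph} as a linear equation with bounded coefficients on the closed connected manifold $B$. By the parabolic Harnack inequality \cite{KS}, every nonnegative solution $w$ on $B\times[t,t+2]$ satisfies $\max w(\cdot,t+1)\le C\min w(\cdot,t+2)$. Apply this to $\max\rho(\cdot,t)-\rho$ and to $\rho-\min\rho(\cdot,t)$, and add the results:
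\[
 \operatorname{osc}\rho(\cdot,t)\le C\big(\operatorname{osc}\rho(\cdot,t)-\operatorname{osc}\rho(\cdot,t+2)\big).
\]
The oscillation therefore decays exponentially. Since $\max\rho$ and $\min\rho$ are monotone, $\rho$ converges exponentially to a constant. Interpolation with the uniform derivative bounds gives exponential convergence in each $C^k$. By \eqref{eq:mink} the enclosed volume is constant, and this identifies the limit leaf. \qed

\begin{proof}[Proof of Corollary \ref{cor:star}]
Let $\mu$ be the least eigenvalue of $\Ricb$. By hypothesis $X$ is a corresponding eigenvector, so $\Ricb(\nu,X')=u(\mu-\Ricb(\nu,\nu))\le0$. By \eqref{eq:mink}, $\frac d{dt}|\Sigma_t|=\int H\Phi\le0$.
\end{proof}

\begin{remark}
Under (a) and (b), the same proof applies to the flow with cutoff in Theorem \ref{thm:FR}. The only change in Proposition \ref{prop:evol} is an extra term $O(1/T_0)$ in \eqref{eq:u}, which is absorbed when $T_0$ is large.
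\end{remark}

\section{Proof of Theorem \ref{thm:iso}}\label{sec:iso}

The case $K\le0$ is a known calibration argument. Here $H(r)=\overline{\Div}\,\p_r=n\phi'/\phi$ is nondecreasing. The divergence theorem and the choice of $r_1$ give
\[
 P(\Omega)\ge\int_{\p^*\Omega}\gen{\p_r,\nu}
 =|S(r_1)|+\int_U\big(1_\Omega-1_{\{r<r_1\}}\big)\big(H(r)-H(r_1)\big)\ge|S(r_1)|.
\]
Equality forces $\nu=\p_r$ almost everywhere on the reduced boundary, and then $\Omega=\{r<r_1\}$.

From now on $K>0$. Replacing $(h,\phi)$ by $(Kh,\phi/\sqrt K)$, we may assume $K=1$.

\subsection{Reduction to a curve}

Define $s$ by $ds=dr/\phi$, so that $\gb=\phi^2(ds^2+h)$. Let $s_\pm,s_1$ correspond to $r_\pm,r_1$. We regard $\phi$ as a function of $s$ and set
\begin{equation}\label{eq:apq}
 a=\frac1\phi,\qquad p=-\frac{a_s}{a},\qquad q=1-\frac{a_{ss}}a .
\end{equation}
Then
\begin{equation}\label{eq:ode}
 \phi_s=p\phi,\qquad p_s=p^2-1+q .
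\end{equation}
In terms of $r$, we have $p=\phi'$ and $q=1-(\phi')^2+\phi\phi''$. So our hypotheses are $p\ge0$ and $q\ge0$.

Let $v(\theta)=\int_0^\theta\sin^{n-1}\vartheta\,d\vartheta$ and $\omega=v(\pi)$. For the slice $\Omega_s\subset B$, define $m(s)\in[0,\omega]$ and $\theta(s)\in[0,\pi]$ by
\[
 m=v(\theta)=\omega\,\frac{|\Omega_s|_h}{|B|_h}.
\]
Since $\Ric_h\ge(n-1)h$, the L\'evy--Gromov inequality \cite[Appendix C]{Gr} states that
\begin{equation}\label{eq:LG}
 \frac\omega{|B|_h}\,P_h(\Omega_s)\ge\sin^{n-1}\theta .
\end{equation}
If equality holds for a set with $0<\theta<\pi$, then $B$ has diameter $\pi$ \cite{BBG}, and so it is the unit sphere by Cheng's maximal diameter theorem.

We have $P(\Omega)=\int\phi^n\,d|D1_\Omega|$, where the variation is taken in the product metric $ds^2+h$. Project to the $s$-axis. The $\p_s$-component of $D1_\Omega$ is sent to $\omega^{-1}|B|_h\,Dm$, and the variation of the $B$-component is sent to $P_h(\Omega_s)\,ds$. Thus $m$ has bounded variation. By \eqref{eq:LG} and the triangle inequality for $\R^2$-valued measures,
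\[
 \frac{\omega}{|B|_h}P(\Omega)\ge\int_{[s_-,s_+]}\phi^n\,d\big|(\sin^{n-1}\theta\,ds,\,Dm)\big| .
\]
Complete the graph of $m$ by segments at its jumps, including any at $s_\pm$, and parametrize it by arclength $\sigma$. This gives a Lipschitz curve
\begin{equation}\label{eq:curve}
 (s,m):[0,L]\to[s_-,s_+]\times[0,\omega]\quad\text{from $(s_-,\omega)$ to $(s_+,0)$, with }\dot s\ge0 ,
\end{equation}
and the last inequality becomes
\begin{equation}\label{eq:sym}
 \frac{\omega}{|B|_h}P(\Omega)\ge\cP_\phi:=\int_0^L\phi^n\sqrt{\sin^{2n-2}\theta\;\dot s^2+\dot m^2}\;d\sigma .
\end{equation}
The choice of $r_1$ says that
\begin{equation}\label{eq:vol}
 \int_{s_-}^{s_+}\phi^{n+1}\big(m-\omega1_{\{s<s_1\}}\big)\,ds=0 .
\end{equation}
It remains to show that $\cP_\phi\ge\omega\phi(s_1)^n$.

\subsection{Comparison caps}

In this subsection, $a$ is any positive, $C^1$, piecewise smooth function on $[s_-,s_+]$ for which the quantities \eqref{eq:apq} satisfy
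\begin{equation}\label{eq:strict}
 p>0,\qquad q\ge0 .
\end{equation}
For $z>-1$, define
\[
 f(z)=\int_0^\infty\frac{\tau^{n-1}\,d\tau}{(1+2z\tau+\tau^2)^{(n+1)/2}},\qquad G=-\frac{f'}n .
\]
Differentiation under the integral shows that $G>0$ and $G'<0$. The substitution $\vartheta=\arg(1+\tau e^{i\theta})$ gives the first of the identities
\begin{equation}\label{eq:f}
 \sin^n\theta\,f(\cos\theta)=v(\theta),\qquad zf+(1-z^2)G=\frac1n ,
\end{equation}
for $0<\theta<\pi$ and $|z|<1$. The second follows by differentiating the first. Consequently
\begin{equation}\label{eq:asymp}
 (1-z^2)^{n/2}f(z)\to\omega,\qquad(1-z^2)^{n/2+1}G(z)\to\omega\qquad\text{as }z\downarrow-1 .
\end{equation}

Suppose we are given $s$, an angle $\theta\in(0,\pi)$ and a number $W\ge0$. Put
\begin{gather*}
 R=\phi\sin\theta,\qquad x=\cos\theta,\qquad y=p\sin\theta>0,\\
 z_\beta=x\cos\beta-y\sin\beta,\qquad N_\beta=-\p_\beta z_\beta=x\sin\beta+y\cos\beta,\\
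 \Gamma(\alpha)=\int_0^\alpha G(z_\beta)\,d\beta .
\end{gather*}
Let $\alpha_*$ be the unique zero of $N_\beta$ in $(0,\pi)$. The function $\Gamma$ is defined up to the first positive $\beta$ with $z_\beta=-1$, or on all of $[0,\infty)$ if there is none. It maps this interval diffeomorphically onto $[0,\infty)$, by \eqref{eq:asymp} in the first case and by periodicity in the second. We set
\begin{equation}\label{eq:alpha}
 \alpha=\min\big\{\alpha_*,\;\Gamma^{-1}(W/R^{n+1})\big\},\qquad
 \cA=R^nf(z_\alpha),\qquad \cV=R^{n+1}\Gamma(\alpha).
\end{equation}
These are locally Lipschitz functions of $(s,\theta,W)$. Note that $f(z_\beta)$ increases with $\beta$ on $[0,\alpha]$.

The following picture explains these definitions, although the proof does not rely on it. Choose a ball in a space form whose boundary has intrinsic radius $\phi$ and mean curvature $np/\phi$. Attach to it an outer spherical cap, meeting the boundary at angle $\alpha$ along a sphere of angular radius $\theta$. Up to the factor $|\mathbb S^{n-1}|$, the cap has area $\cA$ and traps volume $\cV$. We inflate the cap until it traps volume $W$ or becomes totally geodesic.

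Along a Lipschitz curve $(s,m)$ on $[0,L]$ with $\dot s\ge0$, we always take
\[
 \theta=v^{-1}(m),\qquad W(\sigma)=\int_\sigma^L\phi^{n+1}m\,\dot s\,d\sigma' .
\]
On the open set $\mathcal O=\{0<\theta<\pi\}$, the function $\theta$ is locally Lipschitz. There we define
\begin{equation}\label{eq:defect}
 e=\phi^n\sin^{n-1}\theta\,\Big[\Big(\sqrt{\dot s^2+\dot\theta^2}+\dot\theta\cos\alpha-\dot s\sin\alpha\Big)
 +nq\,G(x)\sin^2\theta\,\sin\alpha\;\dot s\Big].
\end{equation}
Both summands in the bracket are nonnegative.

\begin{proposition}[Monotonicity]\label{prop:mono}
Almost everywhere on $\mathcal O$,
\[
 \dot\cA+\phi^n\sin^{n-1}\theta\sqrt{\dot s^2+\dot\theta^2}\ \ge\ e .
\]
\end{proposition}

\begin{proof}
In the Appendix we verify the identity
\begin{equation}\label{eq:main-id}
 \dot\cA=\phi^n\sin^{n-1}\theta\,\Big[\dot\theta\cos\alpha-\dot s\sin\alpha
 +nq\sin^2\theta\,\big(G(z_\alpha)\sin\alpha+N_\alpha\mathcal D\big)\dot s\Big],
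\end{equation}
where $\mathcal D=\int_0^\alpha G'(z_\beta)\sin\beta\,d\beta$. For $0\le\beta\le\alpha$,
\[
 N_\beta\sin\alpha-N_\alpha\sin\beta=y\sin(\alpha-\beta)\ge0 .
\]
Since $G'<0$, it follows that
\[
 N_\alpha\mathcal D\ge\sin\alpha\int_0^\alpha G'(z_\beta)N_\beta\,d\beta=\big(G(x)-G(z_\alpha)\big)\sin\alpha .
\]
Substitute this into \eqref{eq:main-id} and use $q\dot s\ge0$.
\end{proof}

\begin{proposition}\label{prop:1d}
Assume \eqref{eq:strict}, and assume that $q=0$ on $[s_-,s_2]$ for some $s_2>s_-$. If a curve as in \eqref{eq:curve} satisfies $W(0)>\omega\int_{s_-}^{s_2}\phi^{n+1}ds$, then
\[
 \cP_\phi\ge\omega\phi(s_2)^n+\int_{\mathcal O}e\,d\sigma .
\]
\end{proposition}

\begin{proof}
Replace $m$ by $m_\e=\e\omega+(1-2\e)m$, and mark the associated quantities with $\e$. Then $\theta_\e$ stays in a compact subset of $(0,\pi)$, so Proposition \ref{prop:mono} can be integrated over $[0,L]$:
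\[
 \cP_{\phi,\e}\ge\cA_\e(0)-\cA_\e(L)+\int_0^Le_\e\,d\sigma .
\]
As $\e\to0$, we have $\cP_{\phi,\e}\to\cP_\phi$ by dominated convergence, $W_\e\to W$ uniformly, and $e_\e\to e$ almost everywhere on $\mathcal O$. At $\sigma=L$ we have $W_\e=\alpha_\e=0$, so $\cA_\e(L)=\e\omega\phi(s_+)^n\to0$ by \eqref{eq:f}. By Fatou's lemma, it suffices to prove
\begin{equation}\label{eq:end}
 \liminf_{\e\to0}\cA_\e(0)\ge\omega\phi(s_2)^n .
\end{equation}

We work at $\sigma=0$. Write $\theta_\e(0)=\pi-\eta$, so that $\eta\to0$, and put $a_0=a(s_-)$, $p_0=p(s_-)$. Then $R=a_0^{-1}\sin\eta$, and uniformly for bounded $\xi$,
\[
 1+z_{\eta\xi}=\tfrac12\eta^2(1-2p_0\xi+\xi^2)+O(\eta^4),\qquad
 N_{\eta\xi}=\eta(p_0-\xi)+O(\eta^3).
\]
For $s\in[s_-,s_2]$, let $\xi(s)=(a_s(s)-a_s(s_-))/a_0$. On this interval $a_{ss}=a$, so $a^2-a_s^2$ is constant. Hence
\[
 \xi_s=\frac a{a_0},\qquad p_0-\xi=-\frac{a_s}{a_0}>0,\qquad 1-2p_0\xi+\xi^2=\frac{a^2}{a_0^2}>0 .
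\]
Let $\beta_\eta=\eta\,\xi(s_2)$. For small $\eta$, we have $z_\beta>-1$ and $N_\beta>0$ on $[0,\beta_\eta]$. By \eqref{eq:asymp},
\[
 R^nf(z_{\beta_\eta})\to\omega\phi(s_2)^n,\qquad
 R^{n+1}\Gamma(\beta_\eta)\to\frac{\omega}{a_0^{n+1}}\int_{s_-}^{s_2}\Big(\frac{a_0}a\Big)^{n+2}\xi_s\,ds
 =\omega\int_{s_-}^{s_2}\phi^{n+1}ds .
\]
The last quantity is less than $W(0)$. So $\alpha_\e(0)\ge\beta_\eta$ for small $\e$, and therefore $\cA_\e(0)\ge R^nf(z_{\beta_\eta})$. This proves \eqref{eq:end}.
\end{proof}

\subsection{The inequality}

We return to the given $\phi$ and $\Omega$. If $s_1=s_-$ or $s_1=s_+$, then $\Omega=\{r<r_1\}$. So assume $s_-<s_1<s_+$. Define $\hat a=a$ on $[s_1,s_+]$, and
\[
 \hat a(s)=a(s_1)\cosh(s-s_1)+a_s(s_1)\sinh(s-s_1)\qquad\text{on }[s_-,s_1].
\]
Then $\hat a$ is $C^1$, with $\hat a_s\le0$ and $\hat a_{ss}\le\hat a$. For $s\le s_1$, variation of constants gives
\[
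 \hat a(s)-a(s)=\int_s^{s_1}\sinh(s'-s)\,q(s')a(s')\,ds'\ge0 .
\]
Thus $\hat\phi:=1/\hat a\le\phi$, and so $\cP_{\hat\phi}\le\cP_\phi$. The weight in \eqref{eq:vol} has been lowered only where the integrand is nonpositive. Hence, for each $s_2\in(s_-,s_1)$,
\[
 \int_{s_-}^{s_+}\hat\phi^{n+1}m\,ds\ \ge\ \omega\int_{s_-}^{s_1}\hat\phi^{n+1}ds\ >\ \omega\int_{s_-}^{s_2}\hat\phi^{n+1}ds .
\]
If $\phi'>0$, then Proposition \ref{prop:1d} applies to $\hat a$. Letting $s_2\uparrow s_1$, we obtain
\begin{equation}\label{eq:final}
 \cP_\phi\ge\cP_{\hat\phi}\ge\omega\phi(s_1)^n+\int_{\mathcal O}e\,d\sigma ,
\end{equation}
where $e$ is computed from $\hat a$. If only $\phi'\ge0$, apply the proposition to $\hat a+\delta e^{-s}$, which satisfies its hypotheses for small $\delta>0$. Discard the integral of $e$, let $\delta\to0$, and then let $s_2\uparrow s_1$. In both cases \eqref{eq:sym} gives $P(\Omega)\ge|S(r_1)|$.

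\subsection{The case of equality}

Suppose that $\phi'>0$, that equality holds, and that $\Omega\ne\{r<r_1\}$. Take $[s_-,s_+]$ as small as possible. By \eqref{eq:final}, $e=0$ almost everywhere on $\mathcal O$. In particular, $(\dot s,\dot\theta)$ is a nonnegative multiple of $(\sin\alpha,-\cos\alpha)$ there.

Let $(\sigma_1,\sigma_2)$ be a component of $\mathcal O$. Where $\theta>\pi/2$, we have $\alpha\le\alpha_*<\pi/2$, and so $\dot\theta\le0$. Thus $\theta(\sigma_2)\ne\pi$, which means $\theta(\sigma_2)=0$.

As $\sigma\uparrow\sigma_2$, we have $\alpha_*>\pi/2$ and $z_\beta\ge-y\ge-\frac12$ for $\beta\in[0,\pi/2]$. Hence $R^{n+1}\Gamma(\pi/2)\to0$. If $W(\sigma_2)$ were positive, we would have $\alpha>\pi/2$, and so $\dot\theta\ge0$, just before $\sigma_2$. This is impossible, since $\theta$ is positive there and tends to $0$. So $W(\sigma_2)=0$, and the choice of $s_+$ gives $s(\sigma_2)=s_+$, that is, $\sigma_2=L$.

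It follows that $\mathcal O=(\sigma_1,L)$ and that $\theta=\pi$ on $[0,\sigma_1]$. The choice of $s_-$ gives $s(\sigma_1)=s_-$. Therefore $0<\theta<\pi$, $W>0$ and $\sin\alpha>0$ whenever $s_-<s<s_+$. Three conclusions follow:
\begin{itemize}
\item the second summand in \eqref{eq:defect} forces $q=0$ on $[s_1,s_+]$;
\item the equality $\cP_{\hat\phi}=\cP_\phi$ forces $\hat a=a$, so $q=0$ on $[s_-,s_1]$;
\item equality holds in \eqref{eq:LG} for almost every $s$, so $B$ is the unit sphere.
\end{itemize}
Thus $a=k_0e^{-s}+k_1e^s$ on $[s_-,s_+]$, and $k_0>0$ because $a-a_s>0$. In terms of $\xi\in\R^{n+1}$ with $|\xi|=e^s$, the metric on this slab is $(k_0+k_1|\xi|^2)^{-2}|d\xi|^2$. This is a centered annulus in a space form. Adding the inner ball to the part of $\Omega$ in the slab produces a set with the volume and perimeter of a geodesic ball. By the uniqueness of isoperimetric sets in space forms (see \cite{Ri}), this set is a geodesic ball. That is case (2).

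Conversely, equality holds in case (2), because geodesic balls of equal volume in a space form are congruent. \qed

\begin{proof}[Proof of Corollary \ref{cor:pole}]
Clearly (1) implies (2). The Jacobi operator of $S(r)$ is $\Delta+n((\phi')^2-\phi\phi'')/\phi^2$, and the first nonzero eigenvalue of $-\Delta$ is $n/\phi^2$. So (2) is equivalent to (3). Given (3), apply Theorem \ref{thm:iso} to $\Omega\cup\{r<\e\}$, whose perimeter is at most $P(\Omega)+|S(\e)|$, and let $\e\to0$.
\end{proof}

\begin{remark}\label{rem:monotone}
The inequality used $\phi'\ge0$ only on $[r_1,r_+]$, but there it cannot be omitted. Take $B=\mathbb S^n$ and $s_0$ large. Let $a(0)=1$ and $a_s=\chi\sinh s$, where $\chi$ is smooth and nonincreasing, equal to $1$ for $s\le s_0$ and to $0$ for $s\ge s_0+1$. Then $a_{ss}\le\chi\cosh s\le a$, so all slices are stable. The manifold is most of a unit sphere with a thin cylindrical end attached. A long piece of the cylinder has the same volume as the hemisphere $\{s<0\}$, and its perimeter is at most $2|\mathbb S^n|\cosh^{-n}s_0$.
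\end{remark}

\section{Example}\label{sec:example}

We prove Theorem \ref{thm:example}. On $\R\times B$, consider
\[
 \gb=\psi^{-2}(ds^2+h),\qquad\psi=a(s)+b,\qquad X=\p_s,
\]
where $b$ is a positive function on $B$ and $a(s)=\frac14\log(1+e^{-s})$. Conformal factors of this additive type, over a round $B$, appear in \cite[Section 1]{LP}. In this section primes denote derivatives in $s$. We have $a>0$, $a'<0$ and $0<a''\le\frac1{16}$.

The metric is complete, since $\psi$ grows at most linearly. The field $X$ is complete, conformal and orthogonal to the leaves, and
\[
 \varphi=-\frac{a'}\psi>0,\qquad\varphi^2-X(\varphi)=\frac{a''}\psi>0,\qquad\frac{|X|}\varphi=-\frac1{a'} .
\]
The leaves have constant mean curvature $-na'$. Up to a multiple of the metric, $\Ricb$ equals $\Ric_h+(n-1)\psi^{-1}(a''ds^2+\nabla^2b)$. So $X$ is a direction of least Ricci curvature provided that
\begin{equation}\label{eq:cond}
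 \Ric_h\ge0\qquad\text{and}\qquad\frac{b}{n-1}\Ric_h+\nabla^2b\ge\frac h{16}.
\end{equation}
In that case all the hypotheses of Theorems \ref{thm:LP} and \ref{thm:FR} hold, with $X^\top=0$.

For $0<\e<1$, let $(B,h)$ be the thin ellipsoid
\[
 \big\{(\cos\vartheta,\ \e\sin\vartheta\;\xi):\ 0\le\vartheta\le\pi,\ \xi\in\mathbb S^{n-1}\big\}\subset\R^{n+1},
\]
and define smooth functions on it by
\[
 x=\cos\vartheta,\qquad w=(1-x^2+\e^2x^2)^{1/2},\qquad b=(1-x+\e^2)^{1/2}.
\]
Then $\e\le w\le1$ and $\e\le b\le2$. Moreover,
\begin{equation}\label{eq:wb}
 \sin^2\vartheta\le w^2\le2b^2-(1-x)^2-\e^2\le2b^2\big(1-\tfrac14b^2\big).
\end{equation}

We check \eqref{eq:cond}. The principal curvatures of $B$ are $\e/w^3$ and $1/(\e w)$. The second has multiplicity $n-1$ and is at least as large as the first. So $\Ric_h\ge(n-1)w^{-4}h$. The Hessian of $b^2$ has eigenvalues $\e^2x/w^4$ and $x/w^2$, and $|\nabla b^2|\le1$. Therefore
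\[
 \frac{\Ric_h}{n-1}+\frac{\nabla^2b}b\ \ge\ \Big(\frac1{w^4}-\frac1{4b^4}\Big)h+\frac{\nabla^2(b^2)}{2b^2}.
\]
If $x\ge0$, the last term is nonnegative, and \eqref{eq:wb} gives $w^{-4}\ge\frac14b^{-4}+\frac18b^{-2}$. If $x\le0$, then $b\ge1$, and the right side is at least $(w^{-4}-\frac12w^{-2}-\frac14)h\ge\frac14h$. In both cases the right side is at least $h/(8b^2)$. Multiplying by $b$ and using $b\le2$ gives \eqref{eq:cond}.

We now measure areas and volumes in units of $\e^{n-1}|\mathbb S^{n-1}|$. The volume element of $h$ becomes $w\sin^{n-1}\vartheta\,d\vartheta$. The following bounds do not depend on $\e$:
\begin{itemize}
\item the region $\{s<0\}$ has volume at most $C_1=\pi\int_{-\infty}^0a^{-n-1}ds<\infty$;
\item every leaf with $s\ge0$ has area at least $c_1=3^{-n}\int_0^\pi\sin^n\vartheta\,d\vartheta$;
\item the leaf at height $s$ has area at most $\pi a(s)^{-n}$.
\end{itemize}
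Fix $s_-<0$ and $\eta\in(0,1)$ so that
\[
 \pi a(s_-)^{-n}+3\cdot2^{n/2}\eta<\gamma c_1 .
\]
Let $\ell=\eta\sin\eta$, choose $s_\e>0$ with $a(s_\e)\le\e$, and put
\[
 Z=[s_\e,s_\e+\ell]\times\{\vartheta\le\eta\}.
\]
On $Z$ we have $b\le\psi\le2b$. By \eqref{eq:wb}, $\sin\vartheta\le w\le\sqrt2\,b$. So each of the two horizontal faces of $Z$ has area at most $2^{n/2}\eta$, and the lateral face has area at most $2^{n/2}\ell/\sin\eta=2^{n/2}\eta$. On the other hand, $b^2\le\vartheta^2+\e^2$, so the volume of $Z$ is at least
\[
 \frac{\ell}{2^{n+1}}\int_0^\eta\frac{\sin^n\vartheta\,d\vartheta}{(\vartheta^2+\e^2)^{(n+1)/2}} .
\]
This tends to infinity as $\e\to0$.

For small $\e$, the set $\{s<s_-\}\cup Z$ therefore has volume greater than $C_1$ and perimeter less than $\gamma c_1$. Join its two pieces by a thin tube around $\{\vartheta=0\}$ and round off the corners. Since $n\ge2$, this can be done while keeping both strict inequalities. The boundary is then a smooth embedded sphere $\Sigma$. The leaf $S$ enclosing the same volume lies in $\{s>0\}$, so $|\Sigma|<\gamma c_1\le\gamma|S|$. \qed

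\section{Appendix}

We verify \eqref{eq:main-id}. Let $E=f-zG$. By \eqref{eq:f} and $f'=-nG$,
\begin{equation}\label{eq:E}
 zE+G=\frac1n,\qquad E'=-(n+1)G-zG',\qquad E+zE'+G'=0 .
\end{equation}
For a fixed angle $\beta$, abbreviate $z=z_\beta$ and $N=N_\beta$, and set
\[
 T=\dot\theta\cos\beta-\dot s\sin\beta,\qquad M=\dot\theta\sin\beta+\dot s\cos\beta,\qquad \kappa=q\sin^2\theta\;\dot s .
\]
Then $\p_\beta M=T$ and $x\dot\theta+y\dot s=zT+NM$. From \eqref{eq:ode},
\begin{gather*}
 \sin\theta\,\dot R/R=x\dot\theta+y\dot s,\qquad \sin\theta\;\dot x=(x^2-1)\dot\theta,\\
 \sin\theta\;\dot y=xy\,\dot\theta+(x^2+y^2-1)\dot s+\kappa .
\end{gather*}
Using $(x^2+y^2)\sin\beta=xN-yz$, we obtain, with $\beta$ held fixed,
\begin{equation}\label{eq:Rz}
 \sin\theta\,\frac{\dot R}R=zT+NM,\qquad
 \sin\theta\;\p_\sigma z=z(zT+NM)-T-xN\dot s-\kappa\sin\beta .
\end{equation}
By \eqref{eq:E} and \eqref{eq:Rz}, with $E$ and $G$ evaluated at $z$,
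\begin{align*}
 \frac{\sin\theta}{R^{n+1}}\,\p_\sigma\big(R^{n+1}G\big)
 &=-E'(zT+NM)-G'T-xNG'\dot s-\kappa G'\sin\beta\\
 &=ET-E'NM-xNG'\dot s-\kappa G'\sin\beta\\
 &=\p_\beta\big(EM+xG\dot s\big)-\kappa G'\sin\beta .
\end{align*}
Integrate this over $0\le\beta\le\alpha$. At $\beta=0$, the quantity $EM+xG\dot s$ equals $f(x)\dot s$. By \eqref{eq:f} and the definition of $W$, this is $-\sin\theta\,\dot W/R^{n+1}$. From here on, all quantities are evaluated at $\beta=\alpha$. Including the derivative of the upper limit, we find
\begin{equation}\label{eq:dV}
 \frac{\sin\theta}{R^{n+1}}\big(\dot\cV-\dot W\big)=EM+xG\dot s+G\sin\theta\,\dot\alpha-\kappa\mathcal D .
\end{equation}
Next, \eqref{eq:Rz} and \eqref{eq:E} give
\begin{align*}
 \frac{\sin\theta}{nR^n}\,\dot\cA
 &=f\,(zT+NM)-G\big[z(zT+NM)-T-xN\dot s-\kappa\sin\alpha\big]+GN\sin\theta\,\dot\alpha\\
 &=\frac Tn+N\big[EM+xG\dot s+G\sin\theta\,\dot\alpha\big]+\kappa G\sin\alpha .
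\end{align*}
By \eqref{eq:alpha}, we have $\cV=W$ on the open set $\{\alpha<\alpha_*\}$, and $N=0$ on its complement. Hence $N(\dot\cV-\dot W)=0$ almost everywhere. Together with \eqref{eq:dV}, this yields
\[
 \frac{\sin\theta}{nR^n}\,\dot\cA=\frac Tn+\kappa\big(G\sin\alpha+N\mathcal D\big),
\]
which is \eqref{eq:main-id}.

\end{document}
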